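\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cd}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\size}{\operatorname{size}}

\begin{document}

\title{Spatio-Temporal Autoregressions for Matrix-Valued Time Series with Unrestricted Weight Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To learn how the rows and columns of a $p\times q$ matrix time series interact when no network or ordering is known, we study a spatio-temporal autoregression with four unknown, possibly dense weight matrices and an unstructured innovation covariance. Its vector counterpart is not identified, and existing theory for the matrix model imposes bands and assumes identification. We show that, if the lag matrices are invertible and the contemporaneous ones are not multiples of the identity, the only ambiguity beyond scale is a two-parameter family of M\"obius transformations. This gives a necessary and sufficient condition for identification under the usual zero-diagonal convention. It also shows that a stable model with trace-free contemporaneous matrices is always identified. We then construct a polynomial-time estimator whose operator-norm error from $n$ observations is of order $\{(p/q+q/p)/n\}^{1/2}$, and prove that this rate is minimax optimal. When $p$ and $q$ are comparable, the weight matrices are therefore estimated consistently as soon as $n\to\infty$, however large the dimensions are.
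\end{abstract}

\section{Introduction}

Many data sets now arrive as one matrix per period, for example trading volumes by intraday interval and asset, or economic indicators by sector and country. Entries from the same period influence one another along both rows and columns, and the pattern of that influence is often the object of the study. For a $p\times q$ matrix series, Dou et al.\ (2025) proposed the model
\[
X_t=A_0X_tB_0'+A_1X_{t-1}B_1'+E_t . \tag{1.1}
\]
The first term on the right describes contemporaneous interaction, and it is correlated with the innovation $E_t$.

Their application to volume curves shows what a theory for (1.1) has to deliver. It has $p=60$ intervals, $q=5$ stocks and only $n=60$ days in each estimation window. The stocks have no natural order, and must be permuted before a banded weight matrix becomes plausible. The available theory, on the other hand, takes the weight matrices to be banded, or known up to diagonal factors. It assumes that the Yule--Walker equations have a unique solution, and in the banded case it needs $n$ to exceed a power of $p\vee q$ larger than two. Two questions remain. Do the data determine the weight matrices when no such structure is imposed? If so, can they be estimated from a short series?

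For vector series the first question has a negative answer, a form of the reflection problem of Manski (1993). The weight matrix is therefore prespecified (Yu et al., 2008; Dou et al., 2016) or restricted to be banded or sparse (Gao et al., 2019; Reuvers and Wijler, 2024). De Paula et al.\ (2025) identify an unknown network by requiring the same matrix to carry both the endogenous and the exogenous effects. For matrix series, the bilinear autoregression of Chen et al.\ (2021) and its regularized high-dimensional versions (Xu et al., 2026) have no contemporaneous term. Wu et al.\ (2025) include one, with an observed network. Kidik and Bauer (2026) suggest recovering spatial weights from a reduced form, on the basis of a count of equations. The structural models of Moreira Lara et al.\ (2026) and van der Sluis (2026) have a single Kronecker product as impact matrix, and identify its factors through the innovation covariance and further restrictions on each mode. We know of no identification theorem or optimal rate for (1.1) with unrestricted weight matrices.

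We answer both questions affirmatively when $A_1$ and $B_1$ are invertible. The starting point is that the \emph{inverse} of the transition matrix is a sum of just two Kronecker products. From this we find every parameter value that is observationally equivalent to a given one (Theorem 1). Apart from scale and one degenerate case, two numbers are left undetermined, whatever $p$ and $q$ are. Theorem 2 says when the usual conventions determine them. We then give a polynomial-time estimator with operator-norm error of order
\[
\epsilon_n=\Big\{\frac1n\Big(\frac pq+\frac qp\Big)\Big\}^{1/2}, \tag{1.2}
\]
without logarithmic factors (Theorems 3 and 4). Theorem 5 shows that no estimator has a better rate. Neither sparsity of the weights nor separability of the innovation covariance is used.

Several tools are borrowed. The rearrangement of Kronecker products is due to Van Loan and Pitsianis (1993), and its nuclear norm was used for covariance estimation by Tsiligkaridis and Hero (2013). Our initial estimator follows the Dantzig selector of Cand\`es and Tao (2007). Its constraint, a factorization norm familiar from operator space theory, plays the part of the spikiness bound of Negahban and Wainwright (2012). Products of weight matrices were used as instruments by Kelejian and Prucha (1998). The key random matrix bound comes from the appendix of Pisier (2014), and was applied to matrix normal models by Franks et al.\ (2021). One uniqueness proof uses Laguerre's centre of mass; see Marden (1966).

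Section 2 presents the model and the identification results. Section 3 describes the estimator and its properties. All proofs are in the supplementary material.

{\it Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $m=p\vee q$. A square matrix is \emph{scalar} if it is a multiple of the identity $I$. For $k\times k$ matrices, let $\tau(M)=\tr(M)/k$, $\langle M,N\rangle=\tau(M'N)$ and $|M|_2=\langle M,M\rangle^{1/2}$, so that $|M|_2\le\|M\|$. The rearrangement $V\otimes U\mapsto\vc(U)\vc(V)'$ gives every $pq\times pq$ matrix a Kronecker singular value decomposition
\[
M=\sum_j\sigma_jV_j\otimes U_j,\qquad\sigma_1\ge\sigma_2\ge\cdots\ge0,
\]
in which the $p\times p$ matrices $U_j$, and the $q\times q$ matrices $V_j$, are orthonormal for $\langle\cdot,\cdot\rangle$. The number of nonzero $\sigma_j$ is the Kronecker rank. We put $|M|_\otimes=\sigma_1$ and $|M|_*=\sum_j\sigma_j$. For a random variable $Z$, $\|Z\|_{L^\nu}=(\E|Z|^\nu)^{1/\nu}$.

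\section{Spatio-temporal regression with unrestricted weight matrices}

\subsection{Models}

In (1.1), $A_0,A_1$ are real $p\times p$ matrices, $B_0,B_1$ are real $q\times q$ matrices, and $p,q\ge2$. The innovation has mean zero, is uncorrelated with the past, and has an unknown nonsingular covariance matrix. Write $x_t=\vc(X_t)$ and $\Theta_k=B_k\otimes A_k$ for $k=0,1$.

We call $\theta=(A_0,B_0,A_1,B_1)$ a \emph{structure} if $I-\Theta_0$, $A_1$ and $B_1$ are invertible. Invertibility of $A_1$ and $B_1$ is the rank condition for $x_{t-1}$ as an instrument for $x_t$. The reduced form is
\[
x_t=\Phi x_{t-1}+(I-\Theta_0)^{-1}\vc(E_t),\qquad\Phi=(I-\Theta_0)^{-1}\Theta_1 .
\]
We take $\Phi$ to have spectral radius below one and $\{x_t\}$ to be the stationary solution. With $\Sigma_k=\E(x_tx_{t-k}')$, the Yule--Walker equations are $(I-\Theta_0)\Sigma_1=\Theta_1\Sigma_0$, or equivalently $\Sigma_1=\Phi\Sigma_0$.

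Two structures are \emph{equivalent} if they have the same $\Phi$. They then solve the same Yule--Walker equations. They also generate the same process, once the innovation is transformed linearly. A structure is \emph{identified} within a class if every equivalent structure in that class has the same $(\Theta_0,\Theta_1)$. This is the most one can ask, since a scale factor can always be moved between $A_k$ and $B_k$.

The matrix $\Phi$ typically has large Kronecker rank. Its inverse does not:
\[
\Psi:=\Phi^{-1}=B_1^{-1}\otimes A_1^{-1}-(B_1^{-1}B_0)\otimes(A_1^{-1}A_0). \tag{2.1}
\]

\subsection{Identification}

For $g=(a,b,c,d)\in\mathbb R^4$, write $\Delta=ad-bc$.

\begin{theorem}
Let $\theta$ be a structure.

{\rm(i)} If neither $A_0$ nor $B_0$ is scalar, the structures equivalent to $\theta$ are exactly
\[
\begin{aligned}
\tilde A_0&=(aI+bA_0)^{-1}(cI+dA_0),&\quad\tilde A_1&=(aI+bA_0)^{-1}A_1,\\
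\tilde B_0&=(dI+cB_0)^{-1}(bI+aB_0),&\quad\tilde B_1&=\Delta\,(dI+cB_0)^{-1}B_1,
\end{aligned}\tag{2.2}
\]
where $\Delta\ne0$ and the inverses exist. We have $(\tilde\Theta_0,\tilde\Theta_1)=(\Theta_0,\Theta_1)$ if and only if $b=c=0$.

{\rm(ii)} If $A_0$ or $B_0$ is scalar, then every $p\times p$ matrix without eigenvalue one is the $\tilde A_0$ of an equivalent structure with $\tilde B_0=I$.
\end{theorem}

Part (ii) is the reflection problem, and it covers vector series, for which $B_0$ is a number. Part (i) shows that any departure of both matrices from scalars reduces the problem to two unknown numbers. We next consider three ways to determine them. Let $R(\lambda)=(\lambda I-A_0)^{-1}$.

\begin{theorem}
{\rm(a)} Within the class where $A_0$ has zero diagonal, $\theta$ is identified if and only if $A_0\ne0$, $B_0$ is not scalar, and there is no real $\lambda$ outside the spectrum of $A_0$ such that
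\[
R(\lambda)_{11}=\cdots=R(\lambda)_{pp}=:r\quad\text{and}\quad\det\{rI+(1-r\lambda)B_0\}\ne0 . \tag{2.3}
\]
For $p\ge3$ and Lebesgue almost every $A_0$ with zero diagonal, no such $\lambda$ exists for any $B_0$.

{\rm(b)} Within the class where $\tr A_0=\tr B_0=0$ and $\Theta_0$ has spectral radius below one, every structure is identified.

{\rm(c)} Let $1\le k_0\le(p-1)/2$. Within the class where $(A_0)_{11}=0$ and $(A_0)_{ij}=0$ for $i-j>k_0$, $\theta$ is identified if $B_0$ is not scalar and $(A_0)_{j+k_0,j}\ne0$ for $j=1,\ldots,k_0+1$.
\end{theorem}

\noindent{\bf Remark 1} The zero diagonal in (a) is the convention of Dou et al.\ (2025). Part (b) covers two networks without self-loops, and has no exceptional cases. Part (c) gives an explicit condition for the uniqueness that Dou et al.\ (2025) assume in their banded model. No band is needed on $B_0$, $A_1$ or $B_1$.

If every power of $A_0$ has constant diagonal, then (2.3) holds for all large $\lambda$, and the zero diagonal does not suffice. This happens for circulant and for strictly triangular $A_0$. In the triangular case, which is the one used for intraday volumes, the structure
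\[
\big(A_0(I-sA_0)^{-1},\;B_0-sI,\;(I-sA_0)^{-1}A_1,\;B_1\big)
\]
is triangular and equivalent to $\theta$ for every $s$. The level of the own-stock effects on the diagonal of $B_0$ is then identified only through a further restriction, such as the band in (c).

\section{Estimation of the weight matrices}

We observe $X_1,\ldots,X_n$ with $n\ge4$, and put $h=\lfloor n/2\rfloor$. The procedure uses the bound $K\ge1$ from the conditions in Section 3.4 and a fixed integer tuning constant $L$. It first estimates a decomposition
\[
\Psi=Q_1\otimes P_1+Q_2\otimes P_2, \tag{3.1}
\]
and then converts it into weight matrices.

\subsection{Initialization based on the inverse transition matrix}

Let $\hat\Sigma_k=(h-1)^{-1}\sum_{t=2}^hx_tx_{t-k}'$ for $k=0,1$. The Yule--Walker equations can be written as $\Psi\Sigma_1=\Sigma_0$, which is linear in a matrix of Kronecker rank two. The norm in which they are fitted matters. The sampling noise has order $(pq/n)^{1/2}$ in $|\cdot|_2$, the norm behind generalized Yule--Walker estimation. In $|\cdot|_\otimes$ it has order only $\epsilon_n$.

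Let $\mathcal M$ be the set of finite sums $\sum_jV_j\otimes U_j$ with $\sum_jU_jU_j'\preceq2K^4I$ and $\sum_jV_jV_j'\preceq2K^4I$. Let $\tilde\Psi\in\mathcal M$ solve, to within $n^{-1/2}$ in objective value,
\[
\min_{M\in\mathcal M}\ |M|_*+L\,|M\hat\Sigma_1-\hat\Sigma_0|_\otimes . \tag{3.2}
\]
This is a semidefinite program of polynomial size. Indeed, the three sums defining $\mathcal M$ are linear functions of $\sum_jz_jz_j'$, where $z_j$ stacks $\vc(U_j)$ and $\vc(V_j)$, and this is an arbitrary positive semidefinite matrix of order $p^2+q^2$.

Let $\tilde\sigma_i\tilde V_i\otimes\tilde U_i$, $i=1,2$, be the leading terms of the Kronecker singular value decomposition of $\tilde\Psi$. Obtain $\tilde Q_i$ from $\tilde V_i$, and $\tilde P_i$ from $\tilde\sigma_i\tilde U_i$, by truncating their ordinary singular values at $L$.

\subsection{Refinement by instrumental variables}

The initial estimator is accurate on average over directions. A second step, on the remaining data, makes it accurate in operator norm. For a $q\times q$ matrix $W$ and $k=0,1$, define
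\[
\Gamma_k(W)=\frac1q\E(X_tWX_{t-k}'),\qquad\hat\Gamma_k(W)=\frac1{(n-h)q}\sum_{t=h+1}^nX_tWX_{t-k}' .
\]
Under (3.1), $\sum_iP_iX_tQ_i'-X_{t-1}$ is a linear function of $E_t$. Hence, for every $W$,
\[
P_1\Gamma_1(Q_1'W)+P_2\Gamma_1(Q_2'W)=\Gamma_0(W). \tag{3.3}
\]

\paragraph{Estimating $P_1$ and $P_2$ given $\tilde Q_1$ and $\tilde Q_2$:}
Let $\tilde W_1,\ldots,\tilde W_J$ list all ordered products of between one and $L$ factors taken from $\tilde Q_1,\tilde Q_2,\tilde Q_1',\tilde Q_2'$. Let $\hat S$ be the $2p\times Jp$ matrix with $(i,l)$ block $\hat\Gamma_1(\tilde Q_i'\tilde W_l)$, and let $\hat Y$ be the $p\times Jp$ matrix with $l$-th block $\hat\Gamma_0(\tilde W_l)$. Using the Moore--Penrose inverse, set
\[
(\hat P_1,\hat P_2)=\hat Y\hat S^+ .
\]

\paragraph{Estimating $Q_1$ and $Q_2$ given $\tilde P_1$ and $\tilde P_2$:}
Apply the same formula to the transposed series $\{X_t'\}$, with $\tilde P_i$ in place of $\tilde Q_i$ and with $p$ and $q$ exchanged. Call the result $(\hat Q_1,\hat Q_2)$.

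\subsection{Determination of the M\"obius parameters}

For $g=(a,b,c,d)$ with $\Delta\ne0$, define $\hat\theta(g)$, whenever the inverses exist, by
\[
\begin{aligned}
\hat A_1&=(a\hat P_1+b\hat P_2)^{-1},&\quad\hat A_0&=\hat A_1(c\hat P_1+d\hat P_2),\\
\hat B_1&=\Delta\,(d\hat Q_1-c\hat Q_2)^{-1},&\quad\hat B_0&=\Delta^{-1}\hat B_1(b\hat Q_1-a\hat Q_2).
\end{aligned}\tag{3.4}
\]
Let $\size(\theta)$ be the largest operator norm among $A_0$, $B_0$, $A_1$, $B_1$, $A_1^{-1}$ and $B_1^{-1}$. For the three cases of Theorem 2, we measure the violation of the identifying restriction by
\[
\text{(a) }v(\theta)=\max_i|(A_0)_{ii}|,\qquad
\text{(b) }v(\theta)=|\tau(A_0)|+|\tau(B_0)|,\qquad
\text{(c) }v(\theta)=\Big\{\sum_{i\notin[2,k_0+1]}(A_0)_{i1}^2\Big\}^{1/2}.
\]
Consider the $O(n^2)$ points $g$ with coordinates in $n^{-1/2}\mathbb Z\cap[-L,L]$ and $|\Delta|\ge1/L$. Call such a point admissible if $\size\{\hat\theta(g)\}\le2K$ and, in case (b), $\|\hat A_0\|\|\hat B_0\|\le1-1/(2K)$. Choose an admissible $\hat g$ that minimizes $v\{\hat\theta(g)\}$, and put $\hat\Theta_k=\hat B_k\otimes\hat A_k$ at $\hat g$. If no point is admissible, put $\hat\Theta_k=0$. For fixed $K$ and $L$, the whole procedure runs in time polynomial in $n$, $p$ and $q$.

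\subsection{Asymptotic properties}

The bounds below hold for all $n$, $p$ and $q$, under the following conditions.

\begin{cd}
$\vc(E_t)=H\xi_t$ for an unknown matrix $H$ with $\|H\|\vee\|H^{-1}\|\le K$. The vectors $\xi_t$ are independent and identically distributed. Their components are independent, with mean zero, variance one and $\E\exp(\xi_{t,i}^2/K^2)\le2$.
\end{cd}

\begin{cd}
{\rm(i)} $\size(\theta)\le K$, $\|(I-\Theta_0)^{-1}\|\le K$ and $\sum_{j\ge0}\|\Phi^j\|\le K$.
{\rm(ii)} $|A_0-\tau(A_0)I|_2\ge1/K$ and $|B_0-\tau(B_0)I|_2\ge1/K$.
\end{cd}

\begin{cd}
One of the following holds, and it is known which.

{\rm(a)} $A_0$ has zero diagonal. For some $\iota\in(0,1]$, every real $\lambda$ outside the spectrum of $A_0$ with $\|R(\lambda)\|\le9K^5$ satisfies
\[
\max_{i,j}|R(\lambda)_{ii}-R(\lambda)_{jj}|\ge\iota\,(1+|\lambda|)^{-3}.
\]

{\rm(b)} $\tr A_0=\tr B_0=0$ and $\|\Theta_0\|\le1-1/K$.

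{\rm(c)} $\theta$ lies in the class of Theorem 2(c) for a known $k_0\le K$, and $|(A_0)_{j+k_0,j}|\ge1/K$ for $j=1,\ldots,k_0+1$.

In cases {\rm(b)} and {\rm(c)} we put $\iota=1$.
\end{cd}

Condition 1 allows Gaussian innovations with any covariance matrix whose eigenvalues are bounded away from zero and infinity. Condition 2(i) is a uniform form of invertibility and stationarity. Condition 2(ii) keeps the model away from the unidentified structures of Theorem 1(ii). Condition 3 quantifies Theorem 2. In case (a), letting $\lambda\to\infty$ shows that the diagonal of $A_0^2$ must be nonconstant, an assumption also made by de Paula et al.\ (2025). The constant $\iota$ may be small for dense matrices with small entries, whereas case (b) needs no such constant.

In Theorems 3 and 4, $L$ is any fixed integer above a threshold that depends only on $K$, and $C$ depends only on $K$ and $L$. The first result needs no identifying restriction.

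\begin{theorem}
Under Conditions 1 and 2, there is a random exact decomposition {\rm(3.1)}, with $\|P_i\|\vee\|Q_i\|\le C$, such that
\[
\Big\|\min\Big\{1,\ \sum_{i=1}^2\big(\|\hat P_i-P_i\|+\|\hat Q_i-Q_i\|\big)\Big\}\Big\|_{L^{2m}}\le C\epsilon_n .
\]
\end{theorem}

By the proof of Theorem 1, an exact decomposition generates all equivalent structures through (3.4). Theorem 3 thus estimates the identified set. It also estimates the forecasting matrix $\Phi$ in operator norm at rate $\epsilon_n$, by $(\sum_i\hat Q_i\otimes\hat P_i)^{-1}$. Our main result concerns the weight matrices themselves.

\begin{theorem}
Under Conditions 1--3, the error $Z=\|\hat\Theta_0-\Theta_0\|+\|\hat\Theta_1-\Theta_1\|$ satisfies
\[
\E Z^2\le C\epsilon_n^2/\iota^2\qquad\text{and}\qquad\PP(Z>C\epsilon_n/\iota)\le e^{-2(p\vee q)} .
\]
\end{theorem}

The rate cannot be improved, even in the weaker norm $|\cdot|_2$.

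\begin{theorem}
Let $p\ge5$, $q\ge2$, $K\ge8$ and $\iota\le1/16$. Let $\mathcal G$ be the set of Gaussian models that satisfy Conditions 1 and 2 and both 3(a) and 3(b). For an absolute constant $\kappa>0$, every estimator $\check\Theta_0$ based on $X_1,\ldots,X_n$ satisfies
\[
\sup_{\mathcal G}\E|\check\Theta_0-\Theta_0|_2^2\ge\kappa\min\{1,\epsilon_n^2\}.
\]
\end{theorem}

\noindent{\bf Remark 2} For fixed $K\ge8$, under Condition 3(b) or under 3(a) with fixed $\iota\le1/16$, the minimax risk is therefore of order $\min\{1,\epsilon_n^2\}$ in both norms. Uniformly consistent estimation is possible if and only if $n/(p/q+q/p)\to\infty$. In the unnormalized Frobenius norm, Theorem 4 gives consistency when $p^2+q^2=o(n)$. Even this is a weaker growth condition than the one in Proposition 2 of Dou et al.\ (2025) for banded matrices.

\medskip
\noindent{\bf Remark 3} Every entry of $\hat\Theta_k-\Theta_k$ is at most $Z$ in absolute value. Suppose the nonzero entries of $\Theta_k$ exceed $2C\epsilon_n/\iota$ in absolute value. Thresholding $\hat\Theta_k$ at $C\epsilon_n/\iota$ then recovers the supports of $A_k$ and $B_k$, and so their bandwidths, with probability at least $1-e^{-2(p\vee q)}$. If $p\asymp q$, and those entries and $\iota$ are bounded below, a \emph{fixed} number of observations recovers both networks with probability tending to one. In cases (a) and (b), no ordering of rows or columns is used.

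\medskip
\noindent{\bf Remark 4} Our assumptions do not contain those of Dou et al.\ (2025), who allow singular lag matrices and polynomial tails, and who also study limiting distributions. We do not claim that the dependence on $\iota$ is sharp, or that $\epsilon_n$ is optimal for banded matrices. The constants $C$ and $J$ may be very large functions of $K$, and we have not studied numerical performance.

\newpage
\appendix
\begin{center}{\Large\bf Supplementary material}\end{center}

Here $C$ and $\kappa$ denote positive constants that depend only on $K$ and $L$, while $C_K$ and $\kappa_K$ depend only on $K$. Their values may change from line to line.

We use three elementary facts about the Kronecker norms. First, $|\langle M,N\rangle|\le|M|_*|N|_\otimes$. Second, transposition preserves both norms. Third, multiplication on either side by $V\otimes U$ increases them by a factor of at most $\|V\|\|U\|$.

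All the probability needed for the upper bounds is in the next lemma, which is proved in Section F.

\begin{lemma}
Assume Conditions 1 and 2(i), and $\epsilon_n\le1$. For $k=0,1$:

{\rm(i)} $\big\|\,|\hat\Sigma_k-\Sigma_k|_\otimes\big\|_{L^{2m}}\le C_K\epsilon_n$.

{\rm(ii)} If $W$ is a function of $X_1,\ldots,X_h$ with $\|W\|\le1$, then
$\big\|\,\|\hat\Gamma_k(W)-\Gamma_k(W)\|\,\big\|_{L^{2m}}\le C_K\epsilon_n$.
Here $\Gamma_k$ is the deterministic linear map of Section 3.2, evaluated at $W$.
\end{lemma}

\section{Proof of Theorem 1}

Fix any decomposition (3.1), and let $\theta(g)$ be given by (3.4) with the hats removed. By bilinearity,
\[
(dQ_1-cQ_2)\otimes(aP_1+bP_2)-(bQ_1-aQ_2)\otimes(cP_1+dP_2)=\Delta\Psi . \tag{A.1}
\]
Comparison with (2.1) shows that $\theta(g)$, whenever defined, is a structure equivalent to $\theta$.

Suppose neither $A_0$ nor $B_0$ is scalar. By (2.1), $\Psi$ has Kronecker rank two. In any two-term decomposition of $\Psi$, the $p\times p$ factors are then a basis of one fixed plane, the column space of the rearranged matrix, and they determine the $q\times q$ factors. So an equivalent structure $\tilde\theta$ has
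\[
\tilde A_1^{-1}=aP_1+bP_2,\qquad\tilde A_1^{-1}\tilde A_0=cP_1+dP_2
\]
for some $g$ with $\Delta\ne0$, and (A.1) gives $\tilde\theta=\theta(g)$. The choice $(P_1,P_2)=(A_1^{-1},A_1^{-1}A_0)$ and $(Q_1,Q_2)=(B_1^{-1},-B_1^{-1}B_0)$ yields (2.2).

If $b=c=0$, then (2.2) only rescales the factors. Conversely, $\tilde\Theta_1=\Theta_1$ forces $aI+bA_0$ and $dI+cB_0$ to be scalar, so $b=c=0$. This proves (i).

In case (ii), (2.1) shows that $\Phi=B\otimes A$ for some invertible $A$ and $B$. The structure $(\tilde A_0,I,(I-\tilde A_0)A,B)$ has the same $\Phi$. $\hfill\Box$

\section{Proof of Theorem 2}

If $b\ne0$ and $\lambda=-a/b$, the first formula in (2.2) becomes
\[
\tilde A_0=\frac db\,I+\frac{\Delta}{b^2}\,R(\lambda). \tag{B.1}
\]

\subsection{Proof of part (a)}

If $A_0=0$ or $B_0$ is scalar, Theorem 1(ii) rules out identification. Otherwise Theorem 1(i) applies.

When $b=0$, a zero diagonal for $\tilde A_0$ forces $c=0$. When $b\ne0$, (B.1) shows that it forces $R(\lambda)$ to have constant diagonal $r=-bd/\Delta$. In that case
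\[
rI+(1-r\lambda)B_0=-(b/\Delta)(dI+cB_0)
\]
is invertible, so (2.3) holds. Conversely, under (2.3), the choice $g=(\lambda,-1,1-r\lambda,r)$ has $\Delta=1$ and gives an equivalent structure with zero diagonal and $b\ne0$. This proves the criterion.

Now let $p\ge3$, and let $\chi_i$ be the determinant of $\lambda I-A_0$ with row and column $i$ removed. It is a homogeneous polynomial in $\lambda$ and the off-diagonal entries of $A_0$. The diagonal of $R(\lambda)$ is constant only if all the differences $\chi_i-\chi_j$ vanish.

For $i\ne j$, the difference $\chi_i-\chi_j$ is not the zero polynomial, even at $\lambda=0$. Indeed, $\chi_i$ contains the product of the entries along a cycle through all indices other than $i$, and $\chi_j$ involves no entry of row $j$. Also, $\chi_i-\chi_j$ does not involve $(A_0)_{ij}$. A common irreducible factor of all the differences would therefore involve no entry of $A_0$. By homogeneity it would be a multiple of $\lambda$, which we have just excluded.

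The common zero set in $\mathbb C^{1+p(p-1)}$ thus has codimension at least two. Its projection to the $A_0$ coordinates lies in a proper algebraic set, whose real points have Lebesgue measure zero. $\hfill\Box$

\subsection{Proof of part (b)}

We prove a quantitative statement, which is used again in Section D.

\begin{lemma}
Let $\theta$ and $\tilde\theta$ be related by {\rm(2.2)}, with $\tau(A_0)=\tau(B_0)=0$. Suppose that all eigenvalues of $A_0,B_0,\tilde A_0,\tilde B_0$ have modulus at most $\rho\in(0,1)$, and put $v=|\tau(\tilde A_0)|+|\tau(\tilde B_0)|$. Then
\[
|c|\le\frac{|a|\,v}{1-\rho^2},\qquad|b|\le\frac{|d|\,v}{1-\rho^2}.
\]
\end{lemma}

\noindent{\it Proof.} Let $M$ be one of the four matrices. For complex $s$ with $|s|<1/\rho$, define
\[
f_M(s)=\frac{\tau\{M(I-sM)^{-1}\}}{\tau\{(I-sM)^{-1}\}} .
\]
The map $z\mapsto z/(1-sz)$ sends $\{|z|\le\rho\}$ onto a closed disc, which is convex. The numerator is an average of points in that disc, so it equals $t/(1-st)$ for some $|t|\le\rho$. The denominator is then $1/(1-st)\ne0$, and $f_M(s)=t$. Hence $f_M$ is holomorphic and bounded by $\rho$, with $f_M(0)=\tau(M)$. The Schwarz--Pick lemma gives
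\[
|f_M(s)|\le|\tau(M)|+\rho^2|s| . \tag{B.2}
\]

Suppose that $|s|,|\tilde s|\le\rho$ and
\[
b+as=\tilde s\,(d+cs). \tag{B.3}
\]
Then $d+cs\ne0$, because $\Delta\ne0$. Substitution gives
\[
I-\tilde s\tilde A_0=\Delta(d+cs)^{-1}(aI+bA_0)^{-1}(I-sA_0).
\]
Consequently $t=f_{A_0}(s)$ and $\tilde t=f_{\tilde A_0}(\tilde s)$ satisfy
\[
c+dt=\tilde t\,(a+bt). \tag{B.4}
\]
By symmetry, if $|t|,|\tilde t|\le\rho$ satisfy (B.4), then $s=f_{B_0}(t)$ and $\tilde s=f_{\tilde B_0}(\tilde t)$ satisfy (B.3).

Let $s_0$ be an eigenvalue of $B_0$. Then $\tilde s_0=(b+as_0)/(d+cs_0)$ is an eigenvalue of $\tilde B_0$, so this pair lies in the disc and satisfies (B.3). Put $t_j=f_{A_0}(s_j)$ and $s_{j+1}=f_{B_0}(t_j)$, and define $\tilde t_j$ and $\tilde s_{j+1}$ likewise from $\tilde A_0$ and $\tilde B_0$. By induction, (B.3) and (B.4) hold at every step.

By (B.2), $s_j\to0$ and $t_j\to0$, while $\limsup_j(|\tilde s_j|\vee|\tilde t_j|)\le v/(1-\rho^2)$. Letting $j\to\infty$ in (B.3) and (B.4) proves the lemma. $\hfill\Box$

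\medskip
To prove (b), take two equivalent structures in the class. If $\Theta_0=0$, then $\Psi$ has Kronecker rank one. One of $\tilde A_0,\tilde B_0$ is then scalar, and hence zero, so $\tilde\Theta_0=0$ and $\tilde\Theta_1=\Theta_1$.

If $\Theta_0\ne0$, neither $A_0$ nor $B_0$ is scalar. Rescale the factors of both structures so that all four spectral radii are below one. Theorem 1(i) and Lemma 2 with $v=0$ give $b=c=0$. $\hfill\Box$

\subsection{Proof of part (c)}

Let $\mathbf e_1$ be the first coordinate vector, and suppose $b\ne0$. By (B.1), the nonzero vector $y=R(\lambda)\mathbf e_1$ is supported on $\{1,\ldots,k_0+1\}$. Let $y_j$ be its last nonzero coordinate. Coordinate $j+k_0$ of $(\lambda I-A_0)y$ equals $-(A_0)_{j+k_0,j}\,y_j\ne0$. This contradicts $(\lambda I-A_0)y=\mathbf e_1$. So $b=0$, and $(\tilde A_0)_{11}=0$ then gives $c=0$. $\hfill\Box$

\section{Proof of Theorem 3}

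We may assume $\epsilon_n\le1$. Let $\delta$ be the sum of $n^{-1/2}$, of $|\hat\Sigma_k-\Sigma_k|_\otimes$ for $k=0,1$, and of all the errors $\|\hat\Gamma_k(W)-\Gamma_k(W)\|$ that occur in Section 3.2, including those for the transposed series. There are at most $C$ such matrices $W$. Each is a function of $X_1,\ldots,X_h$ with $\|W\|\le C$. Lemma 1 therefore gives
\[
\|\delta\|_{L^{2m}}\le C\epsilon_n . \tag{C.1}
\]

Call a pair of square matrices \emph{regular} if both have operator norm at most $C_K$ and their Gram matrix for $\langle\cdot,\cdot\rangle$ has eigenvalues in $[\kappa_K,C_K]$. We show below that, on the event $\{\delta\le\kappa\}$, there is a decomposition (3.1) with $(P_1,P_2)$ and $(Q_1,Q_2)$ regular and
\[
\sum_{i=1}^2\big(\|\hat P_i-P_i\|+\|\hat Q_i-Q_i\|\big)\le C\delta . \tag{C.2}
\]
Off that event we use the decomposition (2.1) and the bound $1\le\delta/\kappa$. Theorem 3 then follows from (C.1). The rest of the argument is deterministic.

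\subsection{An approximation to the transition matrix}

By Conditions 1 and 2(i), the singular values of $\Sigma_0$ and $\Phi$ lie in $[\kappa_K,C_K]$. With $\beta=\|\Psi\|^{-2}$, put
\[
T=\beta\sum_{j=0}^{\ell-1}(I-\beta\Psi'\Psi)^j\Psi'=\{I-(I-\beta\Psi'\Psi)^\ell\}\Phi .
\]
Then $\|T-\Phi\|\le C_K(1-\kappa_K)^\ell$ and $\Sigma_1T'=\Phi\Sigma_0\Phi'+\Phi\Sigma_0(T-\Phi)'$. We can therefore fix $\ell$, depending only on $K$, such that
\[
\tr(D\Sigma_1T'D')\ge\kappa_K\|D\|_F^2\quad\text{for every matrix $D$ with $pq$ columns}. \tag{C.3}
\]
The matrix $T$ is a polynomial in $\Psi$ and $\Psi'$ of degree below $2\ell$, with coefficients bounded by $C_K$. By (2.1), it follows that $|MT|_*\le C_K|M|_*$ for all $M$.

\subsection{The initial estimator}

We first show that
\[
|NM|_*\le2K^4|N|_*\quad\text{for all $N$ and all $M\in\mathcal M$}. \tag{C.4}
\]
It suffices to take $N=V\otimes U$. Write $M=\sum_jV_j\otimes U_j$ as in the definition of $\mathcal M$. Then
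\[
|NM|_*\le\Big(\sum_j|VV_j|_2^2\Big)^{1/2}\Big(\sum_j|UU_j|_2^2\Big)^{1/2}\le2K^4|V|_2|U|_2 ,
\]
which proves (C.4).

Let $D=\tilde\Psi-\Psi$ and $\res(M)=|M\hat\Sigma_1-\hat\Sigma_0|_\otimes$. By (2.1) and $\Psi\Sigma_1=\Sigma_0$, we have $\Psi\in\mathcal M$ and $\res(\Psi)\le C_K\delta$. Since $\tilde\Psi$ and $\Psi$ both lie in $\mathcal M$, (C.4) gives $|D'D|_*\le4K^4|D|_*$. Hence, by (C.3),
\[
\begin{aligned}
\kappa_K|D|_2^2\le\langle DT,D\Sigma_1\rangle
&=\langle DT,D\hat\Sigma_1\rangle-\langle D'DT,\hat\Sigma_1-\Sigma_1\rangle\\
&\le C_K|D|_*\{\res(\tilde\Psi)+\delta\}.
\end{aligned}\tag{C.5}
\]

The matrix $\Psi$ has Kronecker rank two. Lemmas 2.3 and 3.4 of Recht et al.\ (2010), applied after rearrangement, give an orthogonal splitting $D=D_1+D_2$ in which $D_1$ has Kronecker rank at most four and $|\Psi+D_2|_*=|\Psi|_*+|D_2|_*$. Thus
\[
|\tilde\Psi|_*\ge|\Psi|_*+|D|_*-2|D_1|_*\ge|\Psi|_*+|D|_*-4|D|_2 .
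\]
Comparing the objective (3.2) at $\tilde\Psi$ and at $\Psi$, we obtain
\[
|D|_*+L\{\res(\tilde\Psi)+\delta\}\le4|D|_2+C_KL\delta .
\]
Square this, use $4xy\le(x+y)^2$, and insert the result in (C.5). This gives $|D|_2^2\le C_KL^{-1}|D|_2^2+C_KL\delta^2$. For $L$ large enough in terms of $K$, we conclude that
\[
|\tilde\Psi-\Psi|_2\le C\delta . \tag{C.6}
\]

We now pass to the factors. By Condition 2, the pairs $(A_1^{-1},A_1^{-1}A_0)$ and $(B_1^{-1},B_1^{-1}B_0)$ are regular. Let $\mathcal P$ and $\mathcal Q$ be their spans. It follows that the two nonzero Kronecker singular values of $\Psi$ lie in $[\kappa_K,C_K]$, and that $\|M\|\le C_K|M|_2$ for $M$ in $\mathcal P$ or $\mathcal Q$. On $\{\delta\le\kappa\}$, (C.6) and Weyl's inequality give $\tilde\sigma_2\ge\kappa_K$.

For $M=\sum_jV_j\otimes U_j$, write $M[U]=\sum_j\langle U_j,U\rangle V_j$. This contraction satisfies $|M[U]|_2\le|M|_2|U|_2$. Define $Q_i=\Psi[\tilde U_i]/\tilde\sigma_i\in\mathcal Q$. Since $\tilde V_i=\tilde\Psi[\tilde U_i]/\tilde\sigma_i$, we have $|Q_i-\tilde V_i|_2\le C\delta$. So $(Q_1,Q_2)$ is a nearly orthonormal, and hence regular, basis of $\mathcal Q$. It determines a pair $(P_1,P_2)$ in $\mathcal P$ through (3.1), and this pair is regular by the bounds on the Kronecker singular values of $\Psi$.

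Contracting $\tilde\Psi-\Psi$ against $\tilde V_i$ in the other factor gives
\[
\Big|\tilde\sigma_i\tilde U_i-\sum_j\langle Q_j,\tilde V_i\rangle P_j\Big|_2\le C\delta,
\]
and therefore $|\tilde\sigma_i\tilde U_i-P_i|_2\le C\delta$. Truncation of singular values is the $|\cdot|_2$-projection onto the convex set $\{\|M\|\le L\}$. This set contains $P_i$ and $Q_i$ when $L\ge C_K$. Hence
\[
|\tilde P_i-P_i|_2+|\tilde Q_i-Q_i|_2\le C\delta . \tag{C.7}
\]

\subsection{Proof of (C.2)}

An error that is small only on average in one factor has a small effect, in operator norm, on the equations for the other factor. Precisely,
\[
\|\Gamma_k(W)\|\le\|\Sigma_k\|\,|W|_2 . \tag{C.8}
\]
To see this, take unit vectors $u,w\in\mathbb R^p$. Then $u'\Gamma_k(W)w=\tau(WN)$ with $N=\E(X_{t-k}'wu'X_t)$. Since $N=(I\otimes w)'\Sigma_k'(I\otimes u)$, we have $|N|_2\le\|N\|\le\|\Sigma_k\|$.

Let $W_l$ be the product $\tilde W_l$ with each $\tilde Q_i$ replaced by $Q_i$. Let $S$ and $Y$ have blocks $\Gamma_1(Q_i'W_l)$ and $\Gamma_0(W_l)$. By (3.3), $(P_1,P_2)S=Y$. All factors in these products have operator norm at most $L$. Replacing them one at a time and using (C.7) gives
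\[
|\tilde W_l-W_l|_2+|\tilde Q_i'\tilde W_l-Q_i'W_l|_2\le C\delta .
\]
By (C.8) and the definition of $\delta$,
\[
\|\hat S-S\|+\|\hat Y-Y\|\le C\delta . \tag{C.9}
\]

We next bound the smallest singular value of $S$ from below. Substituting (3.1) in $T$ gives $T=\sum_wV_w\otimes U_w$. Here $w$ runs over the ordered products of length between one and $2\ell-1$, $V_w$ is the corresponding product of $Q_1,Q_2,Q_1',Q_2'$, and $\sum_w\|U_w\|\le C_K$. If $L\ge2\ell$, each $Q_jV_w$ occurs in the list $W_1,\ldots,W_J$.

Let $y=(y_1',y_2')'\in\mathbb R^{2p}$ be a unit vector, and put $F=\sum_iQ_i\otimes y_i'$. Regularity of $(Q_1,Q_2)$ gives $\|F\|_F^2\ge\kappa_Kq$. By (C.3),
\[
\kappa_K\le\frac1q\tr(F\Sigma_1T'F')=\frac1q\E\{(Fx_t)'FTx_{t-1}\}
=\sum_{i,j,w}y_i'\,\Gamma_1(Q_i'Q_jV_w)\,U_w'y_j=y'Sz .
\]
The vector $z$ has block $U_w'y_j$ at the position of $Q_jV_w$ and zeros elsewhere, so $\|z\|\le C_K$. Thus $\|S'y\|\ge\kappa_K$.

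On $\{\delta\le\kappa\}$, (C.9) now shows that $\hat S$ has full row rank and $\|\hat S^+\|\le C_K$. Therefore
\[
\|(\hat P_1,\hat P_2)-(P_1,P_2)\|=\big\|\{\hat Y-(P_1,P_2)\hat S\}\hat S^+\big\|\le C\delta .
\]
The transposed series satisfies Conditions 1 and 2 with rows and columns exchanged, and its inverse transition matrix is $\sum_iP_i\otimes Q_i$. The same argument, using (C.7) and the regularity of $(P_1,P_2)$, bounds $\|\hat Q_i-Q_i\|$. This proves (C.2) and Theorem 3. $\hfill\Box$

\section{Proof of Theorem 4}

We use the following inequality, proved in Section D.1. Let $\tilde\theta$ be equivalent to $\theta$, with $\size(\tilde\theta)\le3K$ and, in case (b), $\|\tilde\Theta_0\|\le1-1/(3K)$. Then
\[
\|\tilde\Theta_0-\Theta_0\|+\|\tilde\Theta_1-\Theta_1\|\le C_K\,v(\tilde\theta)/\iota . \tag{D.1}
\]

The estimator is bounded, so we may assume $\epsilon_n\le1$. Work on $\{\delta\le\kappa\}$, with the decomposition in (C.2). By Section A, $\theta=\theta(g^*)$ for some $g^*$. The pairs $(P_1,P_2)$ and $(A_1^{-1},A_1^{-1}A_0)$ are both regular. Hence the coordinates of $g^*$ and the reciprocal of its determinant are bounded by $C_K$.

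For large $L$, the grid contains a point $g$ whose coordinates are within $n^{-1/2}\le\delta$ of those of $g^*$. By (C.2), the matrices in $\hat\theta(g)$ are within $C\delta$ of those in $\theta$ in operator norm. If $\kappa$ is small enough, $g$ is therefore admissible. Since $v(\theta)=0$, we get $v\{\hat\theta(\hat g)\}\le v\{\hat\theta(g)\}\le C\delta$.

Admissibility of $\hat g$ bounds the inverses in (3.4). So (C.2) also shows that $\tilde\theta=\theta(\hat g)$ is defined and lies within $C\delta$ of $\hat\theta(\hat g)$. This structure is equivalent to $\theta$, meets the hypotheses of (D.1), and has $v(\tilde\theta)\le C\delta$. It follows that $Z\le C\delta/\iota$.

On $\{\delta>\kappa\}$ the same bound holds because $Z\le C$. By (C.1), $\|Z\|_{L^{2m}}\le C\epsilon_n/\iota$. The two assertions follow from Jensen's and Markov's inequalities. $\hfill\Box$

\subsection{Proof of (D.1)}

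Write $\tilde\theta$ in the form (2.2), and let $v=v(\tilde\theta)$. We have
\[
\begin{aligned}
aI+bA_0&=A_1\tilde A_1^{-1},&\quad cI+dA_0&=A_1\tilde A_1^{-1}\tilde A_0,\\
(dI+cB_0)/\Delta&=B_1\tilde B_1^{-1},&\quad(bI+aB_0)/\Delta&=B_1\tilde B_1^{-1}\tilde B_0 .
\end{aligned}
\]
By Condition 2(ii), both $g$ and $g/\Delta$ are bounded by $C_K$. The determinant of $g/\Delta$ is $1/\Delta$, so $|\Delta|\ge\kappa_K$.

Put $M=\tilde\Theta_1\Theta_1^{-1}$. Then $\|M\|\le C_K$ and $I-\tilde\Theta_0=M(I-\Theta_0)$. Moreover,
\[
M^{-1}=\Delta^{-1}(dI+cB_0)\otimes(aI+bA_0),
\]
so $\|M^{-1}-I\|\le C_K(|b|+|c|)$. It therefore suffices to prove $|b|+|c|\le C_Kv/\iota$.

{\it Case (a).} Suppose $b\ne0$, and let $\lambda=-a/b$. Since $\tau(A_0)=0$, we have $|b|/K\le|aI+bA_0|_2\le3K^2$. Hence $\|R(\lambda)\|=|b|\,\|\tilde A_1A_1^{-1}\|\le9K^5$. By (B.1) and Condition 3(a),
\[
2v\ge\frac{|\Delta|}{b^2}\cdot\frac{\iota}{(1+|a/b|)^3}=\frac{\iota\,|\Delta|\,|b|}{(|a|+|b|)^3}\ge\kappa_K\iota\,|b| .
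\]
Taking traces in $cI+dA_0=(aI+bA_0)\tilde A_0$ gives $|c|\le C_K(v+|b|)$, whether or not $b=0$.

{\it Case (b).} Let $\rho^2=1-1/(3K)$. Before choosing $g$, replace $(\tilde A_0,\tilde B_0)$ by $(s\tilde A_0,\tilde B_0/s)$, where $s$ is the point of the nonempty interval $[\,\|\tilde B_0\|/\rho,\ \rho/\|\tilde A_0\|\,]$ nearest to one. Rescale $(A_0,B_0)$ in the same way. Both scale factors lie in $[\kappa_K,C_K]$, so only constants change. All four matrices now have norm at most $\rho$, and Lemma 2 gives the bound.

{\it Case (c).} Let $z=\tilde A_0\mathbf e_1$, so that
\[
(aI+bA_0)z=c\,\mathbf e_1+dA_0\mathbf e_1 . \tag{D.2}
\]
For $2\le j\le k_0+1$, row $j+k_0$ of (D.2) has zero right side, and $|z_{j+k_0}|\le v$. This row gives
\[
|bz_j|\le C_Kv+C_K|b|\Big(\sum_{l>j}z_l^2\Big)^{1/2}.
\]
Downward induction on $j$, together with $k_0\le K$, yields $|b|\,\|z\|\le C_Kv$. Row one of (D.2) then gives $|c|\le C_Kv$, and row $k_0+1$ gives $|d|\le C_K\|z\|$. Finally, $|b\Delta|\le|a|\,|bd|+b^2|c|\le C_Kv$, so $|b|\le C_Kv$. $\hfill\Box$

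\section{Proof of Theorem 5}

Constants in this section are absolute.

For $k\ge2$, there are at least $e^{k^2}$ matrices $D$ of order $k$, with zero diagonal and $\|D\|\le1$, at mutual $|\cdot|_2$-distance at least a constant $\kappa_0$. To see this, work in dimension $s=k(k-1)$. A random matrix with independent centred entries in $[-1,1]$ has expected norm $O(\sqrt k)$ (Vershynin, 2018, Section 4.4). So $\{\|D\|\le1\}$ contains half the volume of the cube $[-\kappa/\sqrt k,\kappa/\sqrt k]^s$. A $|\cdot|_2$-ball of radius $\kappa_0$ has volume at most $(C\kappa_0/\sqrt k)^s$. For small $\kappa_0$, a maximal separated set therefore has the required size.

Let $\Pi_k$ be the cyclic shift matrix of order $k$, and let $0<\omega\le1/2$. Take $A_1=I/2$, $B_1=I/2$, $H=I-\Theta_0$, and
\[
A_0=\tfrac14\operatorname{diag}(0,\ \Pi_2,\ \Pi_{p-3}+\omega D_A),\qquad B_0=\Pi_q+\omega D_B .
\]
If $p\ge q$, let $D_B=0$ and let $D_A$ range over the separated set with $k=p-3$. Otherwise let $D_A=0$ and let $D_B$ range over the set with $k=q$. In either case $k\ge2m/5$.

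Both $A_0$ and $B_0$ have zero diagonal. Also $|A_0|_2\ge1/8$, $|B_0|_2\ge1/2$, $\|\Theta_0\|\le3/8$ and $\|\Phi\|\le2/5$. Outside the spectrum of $A_0$,
\[
|R(\lambda)_{11}-R(\lambda)_{22}|=\frac{1/16}{|\lambda|\,|\lambda^2-1/16|}\ge\frac1{16}(1+|\lambda|)^{-3}.
\]
So all these models belong to $\mathcal G$, and their matrices $\Theta_0$ are at mutual $|\cdot|_2$-distance at least $\kappa\omega$.

The reduced-form innovations are $N(0,I)$, so $\Sigma_0=\sum_j\Phi^j(\Phi^j)'$ has eigenvalues in $[1,2]$. For two of these models, the second marked by a bar,
\[
\|\Sigma_0-\bar\Sigma_0\|_F\le C\|\Phi-\bar\Phi\|_F\le C\omega\sqrt{pq}.
\]
By the Markov property, the Kullback--Leibler divergence between the laws of $(X_1,\ldots,X_n)$ is at most
\[
C\|\Sigma_0-\bar\Sigma_0\|_F^2+\frac{n-1}2\tr\{(\Phi-\bar\Phi)\Sigma_0(\Phi-\bar\Phi)'\}\le Cnpq\,\omega^2 .
\]
Choose $\omega^2=\kappa\min\{1,k^2/(npq)\}$, with $\kappa$ so small that this is at most $k^2/4$. By Fano's inequality, any rule for selecting the true model has maximal error probability at least $1-(k^2/4+\log2)/k^2\ge1/2$. The risk is therefore at least $\kappa\omega^2\ge\kappa\min\{1,\epsilon_n^2\}$. $\hfill\Box$

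\section{Proof of Lemma 1}

In this section $\|\cdot\|_{L^\nu}$, applied to a random element of a normed space, means the $L^\nu$ norm of its norm. We use the standard bound
\[
\|G\|_{L^\nu}\le C(\sqrt{k_1}+\sqrt{k_2}+\sqrt\nu) \tag{F.1}
\]
for the operator norm of a $k_1\times k_2$ matrix $G$ with independent standard normal entries (Vershynin, 2018, Section 7.3).

\subsection{Reduction to independent Gaussian matrices}

Let $\xi$ be a finite vector whose components are as in Condition 1. Let $y=\Lambda_1\xi$ and $z=\Lambda_2\xi$, and let $F$ be a bilinear map into a finite-dimensional normed space. We claim that, for every $\nu\ge1$,
\[
\|F(y,z)-\E F(y,z)\|_{L^\nu}\le C_K\|\Lambda_1\|\|\Lambda_2\|\,\|F(\gamma,\gamma^*)\|_{L^\nu}, \tag{F.2}
\]
where $\gamma$ and $\gamma^*$ are independent standard normal vectors of the dimensions of $y$ and $z$.

We use two published inequalities, valid for coefficients in any normed space with constants free of $\nu$.
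\begin{itemize}
\item Decoupling (de la Pe\~na and Gin\'e, 1999, Theorem 3.1.1). If $\xi^*$ is an independent copy of $\xi$, then $\|\sum_{i\ne j}\xi_i\xi_jF_{ij}\|_{L^\nu}\le C\|\sum_{i\ne j}\xi_i\xi_j^*F_{ij}\|_{L^\nu}$.
\item Contraction (Ledoux and Talagrand, 1991, Lemma 4.6). Let $(\eta_i)$ and $(\zeta_i)$ be sequences of independent symmetric variables with $\PP(|\eta_i|>s)\le C\,\PP(|\zeta_i|>s)$ for all $s>0$ and some $C\ge1$. Then $\|\sum_i\eta_iF_i\|_{L^\nu}\le C\|\sum_i\zeta_iF_i\|_{L^\nu}$.
\end{itemize}

Let $F_{ij}$ be the value of $F$ at column $i$ of $\Lambda_1$ and column $j$ of $\Lambda_2$. Then
\[
F(y,z)-\E F(y,z)=\sum_{i\ne j}\xi_i\xi_jF_{ij}+\sum_i(\xi_i^2-1)F_{ii}.
\]
Let $\zeta$ and $\zeta^*$ be independent standard normal vectors. In the sense of the contraction inequality, the tails of $\xi_i/K$ are dominated by those of $\zeta_i$. The tails of $\xi_i^2/(2K^2)$ are dominated by those of $\zeta_i\zeta_i^*$. After decoupling and symmetrization, the two sums are therefore bounded in $L^\nu$ by $C_K$ times the norms of $\sum_{i\ne j}\zeta_i\zeta_j^*F_{ij}$ and $\sum_i\zeta_i\zeta_i^*F_{ii}$, respectively.

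Multiply each pair $(\zeta_i,\zeta_i^*)$ by an independent random sign, and average over the signs. By Jensen's inequality, the diagonal sum has no larger $L^\nu$ norm than the full sum $F(\Lambda_1\zeta,\Lambda_2\zeta^*)$. The off-diagonal sum then has at most twice that norm. Finally, adding a suitable independent centred Gaussian vector to $\Lambda_1\zeta$ gives the law of $\|\Lambda_1\|\gamma$, and similarly for $\Lambda_2\zeta^*$. Jensen's inequality now proves (F.2).

The same comparison for linear forms, combined with (F.1), shows that a $p\times q$ matrix with $\vc(X)=\Lambda\xi$ satisfies
\[
\|X\|_{L^{4m}}\le C_K\|\Lambda\|\sqrt m . \tag{F.3}
\]

By the moving average representation and Young's inequality, any stacked block of consecutive vectors $x_t$ equals $\Lambda\xi$ with
\[
\|\Lambda\|\le\sum_{j\ge0}\|\Phi^j\|\,\|(I-\Theta_0)^{-1}H\|\le K^3 .
\]
Here $\xi$ is infinite. Both (F.2) and (F.3) extend to this case, by truncating the past and passing to the limit.

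\subsection{Proof of part (i)}

For $p\times q$ matrices $Y_t$ and $Z_t$, the definition of $|\cdot|_\otimes$ gives
\[
\Big|\sum_t\vc(Y_t)\vc(Z_t)'\Big|_\otimes=(pq)^{-1/2}\Big\|\sum_tZ_t\otimes Y_t\Big\| .
\]
By (F.2), we may replace these by independent Gaussian matrices. Embed them in $m\times m$ standard Gaussian matrices $G_t$ and $G_t^*$, and put $M=\sum_{t=1}^{n'}G_t\otimes G_t^*$ with $n'=h-1$. We bound $M$ by the moment argument of Pisier (2014).

For a sequence $\mathbf t=(t_1,\ldots,t_{2m})$, let $w(\mathbf t)=\E\tr(G_{t_1}G_{t_2}'\cdots G_{t_{2m-1}}G_{t_{2m}}')$. Let $w_0=\E\tr\{(G_1G_1')^m\}$. In Wick's formula every pairing contributes a nonnegative amount, so $0\le w(\mathbf t)\le w_0$. Since $\sum_tG_t$ has the law of $\sqrt{n'}\,G_1$, we have $\sum_{\mathbf t}w(\mathbf t)=(n')^mw_0$. By (F.1), $w_0\le m(Cm)^m$. Hence
\[
\E\|M\|^{2m}\le\E\tr\{(MM')^m\}=\sum_{\mathbf t}w(\mathbf t)^2\le(n')^mw_0^2\le(n')^mm^2(Cm)^{2m}.
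\]
Thus $\|M\|_{L^{2m}}\le Cm\sqrt{n'}$. As $n'\ge n/5$, the norm in part (i) is at most $C_Km/\sqrt{npq}\le C_K\epsilon_n$.

\subsection{Proof of part (ii)}

First let $W$ be deterministic, and put $n'=n-h$. By (F.2), it suffices to bound
\[
(n'q)^{-1}\,G(I_{n'}\otimes W)(G^*)',
\]
where $G$ and $G^*$ are independent $p\times n'q$ standard Gaussian matrices. Given $G^*$, the product $G(I_{n'}\otimes W)(G^*)'$ has the law of a $p\times p$ standard Gaussian matrix times a fixed matrix of norm at most $\|G^*\|$. By (F.1), the $L^{2m}$ norm of the displayed matrix is at most
\[
\frac{C\sqrt m\,(\sqrt m+\sqrt{nq})}{nq}\le C\epsilon_n ,
\]
because $m/(nq)\le\epsilon_n^2\le1$.

Now let $W$ depend on $X_1,\ldots,X_h$. Let $x_h^*$ be a copy of $x_h$ that is independent of all innovations. Generate $x_t^*$ for $t>h$ from the reduced form, using the original innovations. The series $\{X_t^*\}_{t\ge h}$ has the stationary law and is independent of $W$. The bound just proved therefore applies to it conditionally on $W$.

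Finally, $x_{h+j}-x_{h+j}^*=\Phi^j(x_h-x_h^*)$. By (F.3),
\[
\|X_{h+j}-X_{h+j}^*\|_{L^{4m}}\le C_K\|\Phi^j\|\sqrt m,\qquad\|X_t\|_{L^{4m}}=\|X_t^*\|_{L^{4m}}\le C_K\sqrt m .
\]
By H\"older's inequality, replacing $X_t$ by $X_t^*$ changes $\hat\Gamma_k(W)$ in $L^{2m}$ by at most
\[
\frac{C_Km}{nq}\sum_{j\ge0}\|\Phi^j\|\le C_K\epsilon_n^2 .
\]
This completes the proof of Lemma 1. $\hfill\Box$

\end{document}
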